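% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes

\topmatter
\title Reducible surgeries on closed braids \endtitle

\abstract We prove the cabling conjecture for every knot which is the
closure of a braid whose fractional Dehn twist coefficient has
absolute value greater than 1, or has numerator of absolute value at
least 4. Nothing is assumed about the number of strands or the signs
of the crossings. In particular, adding full twists to any given braid
can produce at most three counterexamples. The result is deduced from
a theorem about an arbitrary counterexample: a reducing sphere which
meets the dual knot minimally must meet every braid axis at least as
often as it meets the dual knot. \endabstract
\endtopmatter

\document
\define\bd{\partial}

Throughout, $K$ is a nontrivial knot in $S^3$, $N(K)$ is a regular
neighborhood of $K$, and $X$ is the exterior of $K$. The manifold
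obtained by $r$-surgery on $K$ is $K(r)=X\cup V$, where $V$ is a solid
torus. The core $K'$ of $V$ is the {\it dual knot}. A {\it reducing
sphere\/} is a sphere which bounds no ball. Torus knots are counted as
cable knots.

The cabling conjecture of Gonz\'alez-Acu\~na and Short [GS] says that
if $K(r)$ is reducible, then $K$ is a cable knot and $r$ is the slope
of the cabling annulus. We call $(K,r)$ a {\it counterexample\/} if
this fails. The conjecture is known for torus knots [Mo], satellite
knots [S], alternating knots [MT], symmetric knots [E, HS], knots of
bridge number at most 5 [Gro], and knots of bridge number at least 6
and bridge distance at least 3 [BCJTT]. When $X$ has no closed
essential surface, [CGLS] leads to the completely tubing compressible
tangles studied by Menasco and Zhang [MZ] and classified by Wu [Wu2].
In that case $K(r)$ is a connected sum of two lens spaces, and the
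conjecture was proved by Greene [Gre]. Here we look instead at the
presentations of $K$ as a closed braid.

Let $\beta$ be a braid on $n\geq 2$ strands. It is represented by a
homeomorphism $\varphi$ of a disk $D$ with $n$ holes, fixing the outer
boundary $C$ pointwise. Give the interior of $D$ a complete hyperbolic
metric of finite area. Identify its universal cover with the upper
half plane, so that a chosen lift $\tilde C$ of $C$ corresponds to the
cusp $\infty$, with covering translation $\xi\mapsto\xi+1$. The lift
of $\varphi$ which fixes $\tilde C$ pointwise acts on the real line,
commuting with this translation. Its translation number is the {\it
fractional Dehn twist coefficient\/} $c(\beta)$, the sign being chosen
so that the full twist $\Delta^2$ has coefficient 1. It is a rational
number, and $c(\Delta^2\beta)=c(\beta)+1$. If for some $i$ the braid
can be written without $\sigma_i^{-1}$, then $c(\beta)\geq 0$, and if
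it can be written without $\sigma_i$, then $c(\beta)\leq 0$. See [Ma,
IK].

\proclaim{Theorem 1} Suppose $(K,r)$ is a counterexample to the
cabling conjecture, and let $\beta$ be any braid whose closure is $K$.
Then $|c(\beta)|\leq 1$, and the numerator of $|c(\beta)|$ in lowest
terms is at most $3$. \endproclaim

The properties of $c$ just listed give the following at once.

\proclaim{Corollary 2} Let $\beta$ be a braid whose closure is a knot,
and let $K_m$ be the closure of $\Delta^{2m}\beta$. Then the integers
$m$ for which $K_m$ violates the cabling conjecture lie among three
consecutive integers, and among two if $c(\beta)$ is not an integer.
If $\beta$ can be written without $\sigma_i^{-1}$ for some $i$, then
$K_m$ satisfies the conjecture for all $m\geq 2$. \endproclaim

Theorem 1 does not settle the whole conjecture. After one positive and
one negative stabilization any braid has coefficient $0$, so ruling
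out that value as well would be equivalent to the conjecture.

Call a reducing sphere in $K(r)$ {\it minimal\/} if it meets $K'$
transversely in as few points as possible. The axis of a closed braid
lies in $X$, so it is also a knot in $K(r)$. We will see that a large
twist coefficient forces a minimal sphere to meet the axis only a few
times. The next theorem gives a bound in the other direction, valid
for all braids.

\proclaim{Theorem 3} Suppose $(K,r)$ is a counterexample, and $K$ is a
closed braid with axis $A$. If a minimal sphere meets $K'$ in $p$
points and is transverse to $A$, then it meets $A$ in at least $p$
points. \endproclaim

From now on $(K,r)$ is a counterexample. By [GL1] and [Ga], $r$ is a
nonzero integer, so every closed surface in $K(r)$ which is two-sided
is separating. Let $\hat P$ be a minimal sphere, meeting $V$ in $p$
meridian disks, and put $P=\hat P\cap X$. The number $p$ is even. We
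have $p\geq 4$, because $X$ is irreducible and an essential annulus in
$X$ with integral boundary slope is a cabling annulus. Number the
disks $d_1,\dots,d_p$ in order along $V$, with indices mod $p$, and
let $H_i$ be the part of $V$ between $d_i$ and $d_{i+1}$. The $H_i$
lie alternately on the two sides of $\hat P$.

Let $Q$ be a union of finitely many disjoint disks in $S^3$,
transverse to $P$, which meets $N(K)$ in meridian disks lying in the
interior of $Q$. These meridian disks are the {\it vertices\/} of $Q$.
We say that $Q$ is {\it coherent\/} if (i) $K$ crosses each component
of $Q$ always in the same direction, (ii) the boundary of each vertex
meets each $\bd d_i$ in one point, and (iii) $P\cap Q$ contains no
circle, and no arc with both ends on a vertex which cuts a disk off
$Q\cap X$. The point in (ii) is given the {\it label\/} $i$.

An arc of $P\cap Q$ is an {\it edge\/} if both of its ends are on
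vertices, and a {\it ghost\/} if exactly one is. The label of a ghost
is the label at that end. By (i) and the parity rule of [CGLS], the
two labels of an edge are different. An edge with label $x$ at a
vertex $u$ is the {\it $x$-edge\/} of $u$, and is directed away from
$u$. An {\it $x$-cycle\/} is a directed cycle of $x$-edges. The {\it
faces\/} are the pieces into which $P$ cuts $Q\cap X$. The boundary of
a face meets the vertices in {\it corners}, and a corner has {\it
type\/} $(i,i+1)$ if it lies on $H_i$. A {\it Scharlemann face\/} is a
disk face bounded by edges and by corners all of one type. By (iii) it
has at least two corners.

The following lemma is due to Hoffman [H], where $Q$ is part of a
level sphere. We need it for other disks, so we include a proof. Steps
1 and 2 go back to Gordon and Luecke [GL2], and the plan of Step 3 is
that of [H] and [LOT].

\proclaim{Lemma 4} If $Q$ is coherent, then there are at most two
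labels $x$ for which $Q$ contains an $x$-cycle. \endproclaim

\demo{Proof} {\it Step 1.} Let $f$ be a Scharlemann face with $l$
corners of type $(i,i+1)$. Its edges, together with $d_i$ and
$d_{i+1}$, cut $\hat P$ into $l$ open disks, which we call the {\it
sectors\/} of $f$. We claim that each sector contains at most $p/2-1$
of the $d_j$.

Suppose the sector $R$ contains $m$ of them. A regular neighborhood of
$(\hat P-R)\cup H_i$ is a solid torus, around which $\bd f$ runs
$l\geq 2$ times. Hence a regular neighborhood of $(\hat P-R)\cup
H_i\cup f$ is a punctured lens space. Since $K(r)$ is reducible it is
not this lens space, so the boundary of the neighborhood is a reducing
sphere. It meets $K'$ in $2+2(p-2-m)$ points. This number is at least
$p$, which proves the claim.

{\it Step 2.} All Scharlemann faces of $Q$ have corners of the same
type. For suppose $f$ and $f'$ have different types. Since $p\geq 4$,
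at most one disk $d_j$ is met by both. Leaving that disk aside, the
edges and disks met by $f'$ form a connected set, which lies in a
sector $R$ of $f$. Again leaving that disk aside, $\hat P-R$ is
connected and so lies in a sector $R'$ of $f'$. Thus $R\cup R'$
contains at least $p-1$ of the $d_j$, contrary to Step 1.

{\it Step 3.} Suppose $Q$ contains an $x$-cycle. By Step 2 it is
enough to show that $x$ is a label of a Scharlemann face. Choose an
innermost $x$-cycle. The $x$-edges of the vertices inside it form
trees attached to it. Removing these edges and vertices from the
inside of the cycle leaves an open disk $E$. The other edges in $E$
have no label $x$, and we call them {\it chords}. The faces in $E$ are
disks, and they are the vertices of a tree whose edges are the chords.

Order the labels by $x<x+1<\dots<x-1$, and order the types by their
first labels. By (i), the boundary of each face can be oriented so
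that it runs along every corner of type $(i,i+1)$ from $i+1$ to $i$.
If it then crosses an edge from label $i$ to label $j$, the next
corner has type $(j-1,j)$. Call this edge a {\it descent\/} of the
face if the new type is smaller than the old one. A chord with labels
$i<j$ is a descent of exactly one of the two adjacent faces, namely
the one which crosses it from $j$ to $i$. An $x$-edge is never a
descent, since it is crossed either from the smallest type or to the
largest. Orient each chord, as an edge of the tree, away from the face
of which it is a descent.

A face with no descent is a Scharlemann face, and a finite oriented
tree has a sink. Hence $E$ contains a Scharlemann face. Renumber so
that its type is $(1,2)$, and assume for a contradiction that $x\neq
1,2$. Then $(0,1)<(1,2)<(2,3)$ are consecutive types.

For each Scharlemann face in $E$, call the two edges which bound the
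sector containing $d_3$ {\it good}. Deleting the chords which are not
good breaks the tree into subtrees. One of these, $\Cal C$, has no
deleted chord pointing out of it. Let $g$ be a face of $\Cal C$ which
is not a Scharlemann face; we call such a face {\it mixed}. All
descents of $g$ are good edges, so they go from type $(2,3)$ to type
$(0,1)$. As $g$ lies on one side of $\hat P$, these are its only
types. Its edges which are not good have labels $\{0,1\}$, $\{2,3\}$
or $\{0,3\}$, and the last kind must occur. It follows that $d_0$,
$d_3$ and all these edges lie in one component $R_0$ of the complement
in $\hat P$ of $d_1$, $d_2$ and the edges of the Scharlemann faces of
$\Cal C$.

Let $s\geq 1$ be the number of Scharlemann faces in $\Cal C$. Each has
valence two in $\Cal C$. Hence there are $s+1$ mixed faces, and some
mixed face has just one good edge.

The edges of these $s$ Scharlemann faces join $d_1$ to $d_2$, so they
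are cyclically ordered in $\hat P$. Passing from an edge to the next
edge of the same face preserves this order, because the corners are
disjoint arcs running along $H_1$ and the surface obtained by tubing
$\hat P$ along $H_1$ is orientable. So this map is a rotation, and the
$s$ faces recur periodically in the cyclic order. Starting from $R_0$
and going once around, we may therefore name the first $s$ edges
$a_1,\dots,a_s$ and the last $s$ edges $b_1,\dots,b_s$, where $a_i$
and $b_i$ are the good edges of one face $f_i$. Let $R_i$ be the
closure of the sector of $f_i$ containing $R_0$. The good edges in
$R_i$ are
$$a_1,\dots,a_i,\quad b_i,\dots,b_s.$$
Say that a mixed face {\it lies over\/} $R_i$ if all its edges are in
$R_i$.

\proclaim{Sublemma} Let $g$ and $g'$ be distinct mixed faces lying
over $R_i$. Then they have the same number of good edges. If this
number is one, then the two good edges are both among the $a_j$ or
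both among the $b_j$. \endproclaim

\demo{Proof} Let $W$ be the side of $\hat P$ containing $H_0$ and
$H_2$, and let $\Sigma$ be the genus two surface obtained by tubing
$\hat P$ along $H_0$ and $H_2$. The disjoint curves $\bd g$ and $\bd
g'$ on $\Sigma$ run over each tube always in the same direction, so
each is nonseparating.

Suppose their union does not separate $\Sigma$. Let $Z$ be the disk
$R_i\cup d_1\cup d_2$, and let $U$ be a regular neighborhood in $W$ of
$Z\cup H_0\cup H_2\cup g\cup g'$. Then $\bd U$ is a sphere. If $R_i$
contains $m$ of the $d_j$, then $\bd U$ meets $K'$ in $4+2(m-2)\leq
p-2$ points, so it is not a reducing sphere. The complement of $U$
contains the other side of $\hat P$, so it is not a ball. Hence $U$ is
a ball. A regular neighborhood in $W$ of $\hat P\cup H_0\cup H_2\cup
g\cup g'$ is $U$ with a 2-handle attached, so it is $S^2\times I$. Its
second boundary component is then a reducing sphere meeting $K'$ in
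$p-4$ points, which is impossible.

Thus $\bd g\cup\bd g'$ separates $\Sigma$, and as $\Sigma$ has genus
two it bounds an annulus $F\subset\Sigma$. Each of $\bd d_0,\dots,\bd
d_3$ meets $\bd g$ always with the same sign, and likewise $\bd g'$.
So these four circles meet $F$ in spanning arcs, and cut it into
rectangles. The rectangles in $\hat P$ pair the edges of $g$ with
edges of $g'$ having the same labels. This proves the first statement.

Now suppose the only good edge of $g$ is some $a_j$, and the only good
edge of $g'$ is some $b_{j'}$. These two edges, with $d_1$ and $d_2$,
cut $\hat P$ into a disk $R\subset R_i$ containing $d_0\cup d_3$, and
a second disk $R^*$. The rectangle pairing the two edges must be
$R^*$, and the other rectangles in $\hat P$ lie in $R$. The sphere
$F\cup g\cup g'$ meets $K'$ in at most $p-4$ points, so it bounds a
ball. This ball cannot contain the other side of $\hat P$, so it lies
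in $W$, outside $H_0\cup H_2$. Push $R^*$ across the ball, to a
parallel copy of the disk $(F\cup g\cup g')-R^*$. If $R$ contains $m$
of the $d_j$, this isotopes $\hat P$ to a sphere meeting $K'$ in at
most $2+m+(m-2)\leq p-2$ points, again a contradiction. \qed\enddemo

We now finish Step 3. There are $s+1$ mixed faces, and only $s-1$ good
edges of $\Cal C$ are outside $R_i$. So at least two mixed faces lie
over each $R_i$. At most one of them contains $b_i$, so for $i<s$ some
face lies over both $R_i$ and $R_{i+1}$. A mixed face with one good
edge lies over some $R_i$. By the sublemma, every face which lies over
any $R_i$ has exactly one good edge, and these edges are all among the
$a_j$ or all among the $b_j$. The first is impossible because $R_1$
contains only one $a_j$, and the second because $R_s$ contains only
one $b_j$. \qed\enddemo

Now let $K$ be the closure of an $n$-strand braid $\beta$, with axis
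$A$. The exterior $Y$ of $K\cup A$ fibers over the circle with
monodromy $\varphi$. Its fibers $D_t$ are called {\it pages}. Among
all minimal spheres, choose $\hat P$ to meet $N(A)$ in the smallest
number $w$ of meridian disks, and put $S=\hat P\cap Y$. Thus
$$-\chi(S)=p+w-2>0.$$
A compression of $S$ would split $\hat P$ into two spheres, one of
them a reducing sphere with $(p,w)$ lexicographically smaller. So $S$
is incompressible. Since $Y$ is irreducible with torus boundary
components and $S$ is not an annulus, $S$ is also $\bd$-incompressible.

We study $S$ through its intersections with the pages, as in the braid
foliations of Birman and Menasco [BM]. The components of the sets
$S\cap D_t$ are called {\it leaves}.

\proclaim{Lemma 5} After an isotopy, $\bd S$ is transverse to the
pages, and $S$ is transverse to them except at $p+w-2$ saddles, which
lie on distinct pages. Every nonsingular leaf is an essential arc in
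its page, and every singular leaf is a cross with four ends on the
boundary of its page. \endproclaim

\demo{Proof} By a theorem of Roussarie and Thurston [T, Theorem 4], an
essential surface in a fibered 3-manifold is either isotopic to a
fiber, or can be isotoped to have only saddle tangencies, with each
boundary component in a fiber or transverse to the fibers. The slopes
of $\bd S$ are different from those of the pages, and the number of
saddles is $-\chi(S)$. This gives the first statement.

Since there are no centers, no nonsingular leaf bounds a disk in $S$
or cuts a disk off $S$. As $S$ is incompressible and
$\bd$-incompressible, the same holds in the pages. Suppose some leaf
is a circle, and take one which is innermost on a page without a
saddle. Just inside it is a coherent disk with at least one vertex and
no ghosts. This disk contains an $x$-cycle for every $x$, contrary to
Lemma 4. So there are no circles. A separatrix returning to its saddle
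would produce circles on nearby pages, so each singular leaf is a
cross. \qed\enddemo

Call a page {\it regular\/} if it contains no saddle. After its holes
are filled with meridian disks of $N(K)$, a regular page is a coherent
disk, and any finite union of regular pages is coherent. Let $G_t$ be
the graph formed by the vertices and edges on the regular page $D_t$.
The surface $S$ meets the outer boundary $C$ of each page in $w$
points. The four ends of a singular leaf will be called the {\it
ends\/} of the saddle. They are cyclically ordered. Just before the
saddle they are joined in adjacent pairs in one way, and just after it
in the other way.

We will twice use the following remark. If there are ghosts, then some
saddle has a ghost as one of its four nearby leaves; and the same is
true of edges. Otherwise the leaves of that kind would sweep out an
open and closed subset of $S$ containing no saddle, whereas $S$ is
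connected.

\proclaim{Lemma 6} (1) Each component of $G_t$ has at least $p-2$
ghosts.

(2) If a nonsingular leaf has both ends on $C$, then $w\geq 2p-2$.

(3) If a saddle has more than one end on $C$, then $w\geq 2p-4$.
\endproclaim

\demo{Proof} A component with no ghost labeled $x$ contains an
$x$-cycle, so (1) follows from Lemma 4. A leaf as in (2) is essential,
so it has a component of $G_t$ on each side, and $w\geq 2(p-2)+2$. In
(3), if two adjacent ends are on $C$ then (2) applies. Otherwise two
opposite ends are on $C$ and the other two are on vertices. The arc of
the cross joining the first two ends separates these vertices, so on a
nearby page they lie in different components of $G_t$. Now apply (1).
\qed\enddemo

The next two lemmas bound $w$ from above. The inequality in the first
is a form of an estimate of Ito and Kawamuro [IK, \S5]. We prove it in
a way which also deals with the case of equality.

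\proclaim{Lemma 7} We have $w\,|c(\beta)|\leq p+w-2$. If
$|c(\beta)|=3/2$, then $w\leq p-2$. \endproclaim

\demo{Proof} Write $|c(\beta)|=a/k$ in lowest terms. Lift $S$ to the
infinite cyclic cover $D\times\Bbb R$ of $Y$. We may assume that the
lift meets $C\times\Bbb R$ in the lines $z\times\Bbb R$, for $w$
points $z\in C$. Let $\tilde z\in\tilde C$ be a lift of such a point.
For regular $t$, the leaf starting at $z$ is an essential arc, so its
lift starting at $\tilde z$ ends at a cusp $\xi(\tilde z,t)\in\Bbb R$.
This changes only when $t$ passes a saddle with an end at $z$. We have
$\xi(\tilde z,t+1)=\Phi(\xi(\tilde z,t))$, where $\Phi$ is the
homeomorphism of $\Bbb R$ induced by $\varphi^{\pm1}$. After a
reflection if necessary, $\Phi$ has translation number $a/k$.

By Poincar\'e's theory of rotation numbers, there is an increasing
sequence $(\omega_i)_{i\in\Bbb Z}$ with $\omega_{i+k}=\omega_i+1$ and
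$\Phi(\omega_i)=\omega_{i+a}$. Put $\theta(\tilde z,t)=i$ when
$\omega_i\leq\xi(\tilde z,t)<\omega_{i+1}$. Then
$$\theta(\tilde z,t+1)=\theta(\tilde z,t)+a.$$
The change in $\theta(\tilde z,t)$ at a saddle does not depend on the
lift $\tilde z$, and we call it the {\it jump\/} of $z$. For each $z$
the jumps in one period add up to $a$.

Consider a page with a saddle. A lifted leaf meets $\tilde C$ at most
once. For an arc this holds because it is essential. For a cross, two
adjacent ends on $\tilde C$ would give an inessential arc nearby, and
two opposite ends on $\tilde C$ would trap a third end between them.
Lifted leaves are disjoint, so their far ends occur along $\Bbb R$
weakly in the same order as their ends on $\tilde C$. Hence the
intervals between the old and new values of $\xi(\tilde z,t)$, taken
over all lifts $\tilde z$ of all the points $z$, have disjoint
interiors. It follows that the absolute values of the jumps at one
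saddle add up to at most $k$. Summing over one period gives $wa\leq
k(p+w-2)$, which is the first statement.

Now let $a=3$ and $k=2$, so that $w\leq 2p-4$. Suppose first that
$w<2p-4$. By Lemma 6(3) each saddle has at most one end on $C$. Each
$z$ must jump at least twice, so $2w\leq p+w-2$, as required.

It remains to rule out $w=2p-4$. In this case equality holds above, so
at every saddle the jumps are nonnegative and add up to $2$. Suppose
$z$ jumps by $2$, with $\theta(\tilde z,t)$ going from $i$ to $i+2$.
The next lift of $z$ starts at the value $i+2$, so every point between
these two lifts has $\theta=i+2$. Thus all values of $\theta$ have the
same parity, both before and after the saddle. Suppose instead that
two points jump by $1$. One passes the $\omega_i$ with $i$ even and
the other those with $i$ odd, so both parities occur, before and after
the saddle. It follows that all saddles are of the first kind or all
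are of the second.

In the first case every jump is even, which contradicts $a=3$. In the
second case every saddle has two ends on $C$. By Lemma 6(2) no two
adjacent ends are on $C$, so its four nearby leaves are all ghosts.
But there are edges, since $np>w$. This contradicts the remark before
Lemma 6. \qed\enddemo

Let $D_0$ be the piece containing $C$ in the Nielsen--Thurston
decomposition of $\varphi$. The following is the cusp counting
argument of [Wu1, \S2], applied to the torus $T=\bd N(A)$.

\proclaim{Lemma 8} Suppose $\varphi$ is pseudo-Anosov on $D_0$, and
let $a$ be the numerator of $|c(\beta)|$ in lowest terms. Then $wa\leq
2(p+w-2)$. \endproclaim

\demo{Proof} The suspension of the stable lamination on $D_0$ is an
essential lamination in the interior of $Y$, and is fully carried by
an essential branched surface $B$ [GO]. By [Wu1, \S2], given an
essential surface and an essential branched surface fully carrying a
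lamination, one can isotope the surface and split the branched surface
along the lamination, keeping it essential, so that they meet in a
train track whose complement in the surface contains no disk with
fewer than two cusps. Do this for $S$ and $B$, and let $\tau=S\cap B$.

The component of the exterior of $B$ containing $T$ is $T\times I$,
with parallel cusp circles on its inner boundary. If the stable
lamination has $k'$ prongs at $C$, then these circles together meet a
meridian of $A$ in $a'=k'|c(\beta)|$ points; this is the description
of $c(\beta)$ by the rotation of the prongs [IK, \S4]. As $a'$ is an
integer, $a'\geq a$. Join the cusp circles to $T$ by disjoint annuli,
whose boundaries on $T$ meet $\bd S$ minimally, in $wa'$ points in
all.

No arc of intersection of $S$ with these annuli has both ends on $T$.
Such an arc would be homotopic into $T$, hence boundary parallel in
the essential surface $S$. Its ends would then be intersections of
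opposite signs between one component of $\bd S$ and one boundary
circle of an annulus, contrary to minimality. So there are $wa'$ arcs
in $S$ running from $\bd S$ to distinct cusps of $\tau$.

Now $\chi(S)$ is the sum of $\chi(F)-\frac12\nu(F)$ over the
components $F$ of the exterior of $\tau$ in $S$, where $\nu(F)$ is the
number of cusps of $F$. No term is positive. The components meeting
$\bd S$ have $\chi(F)\leq 0$, and have at least $wa'$ cusps between
them. Hence $\chi(S)\leq -wa'/2$. \qed\enddemo

\demo{Proof of Theorem 3} We must show that $w\geq p$. Both numbers
are even, and $w\geq p-2$ by Lemma 6(1). So assume $w=p-2$.

On each regular page at least two labels are carried by no ghost, and
for each of these labels there is a cycle. Apply Lemma 4 to the union
of any two regular pages. It shows that there are exactly two such
labels, that they are the same on all regular pages, and that no
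regular page has an $x$-cycle for any other label $x$. Each of these
other $p-2$ labels is carried by exactly one ghost on each regular
page.

By the remark before Lemma 6, some saddle has an end $z$ on $C$. Since
$w<2p-4$, its other three ends are on vertices. Write $(u,x)$ for the
point with label $x$ on the vertex $u$, and let the ends be
$$z,\quad (u,x),\quad (v,y),\quad (u',x')$$
in cyclic order. On one side of the saddle there is a ghost at $(u,x)$
and an edge from $(u',x')$ to $(v,y)$. On the other side there is a
ghost at $(u',x')$ and an edge from $(u,x)$ to $(v,y)$. The remaining
leaves are unchanged. The two pages have the same set of ghost labels,
so $x'=x$, and therefore $u'\neq u$. Also $y\neq x$, and neither page
has an $x$-cycle.

Every vertex other than $u$ and $u'$ has an $x$-edge, which is the
same on the two pages. Start at $v$ and follow these edges. As there
is no $x$-cycle, the path (which may have length zero) reaches $u$ or
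$u'$, and we stop when it first does so. If it stops at $u'$, then the
edge from $(u',x)$ to $v$ closes it to an $x$-cycle on the first page.
If it stops at $u$, then the edge from $(u,x)$ to $v$ closes it to an
$x$-cycle on the second page. Either way we have a contradiction.
\qed\enddemo

\demo{Proof of Theorem 1} Suppose first that $\varphi$ is periodic on
$D_0$. Since $K$ is a knot, the $m\geq 2$ holes of $D_0$ are permuted
transitively. So $\varphi$ is a rotation on $D_0$, and $c(\beta)=j/m$
with $j$ prime to $m$. If $|j|\geq 2$, then $K$ is the $(m,j)$ torus
knot or a satellite of it, and by [Mo] and [S] it is not a
counterexample. Hence $c(\beta)=\pm 1/m$, and the conclusion holds.

Now suppose $\varphi$ is pseudo-Anosov on $D_0$, and write
$|c(\beta)|=a/k$ in lowest terms. By Theorem 3 we have $w\geq p$, so
$p+w-2<2w$. Lemma 8 gives $a<4$. Lemma 7 gives $a/k<2$ and $a/k\neq
3/2$. The only fraction strictly between $1$ and $2$ with numerator at
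most $3$ is $3/2$. Therefore $a\leq 3$ and $a/k\leq 1$. \qed\enddemo

\Refs
\widestnumber\key{BCJTT}

\ref\key BCJTT \by R. Blair, M. Campisi, J. Johnson, S. Taylor and
M. Tomova \paper Exceptional and cosmetic surgeries on knots
\paperinfo arXiv:1209.0197 \endref

\ref\key BM \by J. Birman and W. Menasco \paper Studying links via
closed braids IV: composite links and split links \jour Invent. Math.
\vol 102 \yr 1990 \pages 115--139 \endref

\ref\key CGLS \by M. Culler, C. Gordon, J. Luecke and P. Shalen \paper
Dehn surgery on knots \jour Ann. of Math. \vol 125 \yr 1987 \pages
237--300 \endref

\ref\key E \by M. Eudave-Mu\~noz \paper Band sums which yield
composite links. The cabling conjecture for strongly invertible knots
\jour Trans. Amer. Math. Soc. \vol 330 \yr 1992 \pages 463--501
\endref

\ref\key Ga \by D. Gabai \paper Foliations and the topology of
3-manifolds III \jour J. Differential Geom. \vol 26 \yr 1987 \pages
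479--536 \endref

\ref\key GO \by D. Gabai and U. Oertel \paper Essential laminations in
3-manifolds \jour Ann. of Math. \vol 130 \yr 1989 \pages 41--73
\endref

\ref\key GS \by F. Gonz\'alez-Acu\~na and H. Short \paper Knot surgery
and primeness \jour Math. Proc. Cambridge Philos. Soc. \vol 99 \yr
1986 \pages 89--102 \endref

\ref\key GL1 \by C. Gordon and J. Luecke \paper Only integral Dehn
surgeries can yield reducible manifolds \jour Math. Proc. Cambridge
Philos. Soc. \vol 102 \yr 1987 \pages 97--101 \endref

\ref\key GL2 \bysame \paper Reducible manifolds and Dehn surgery \jour
Topology \vol 35 \yr 1996 \pages 385--409 \endref

\ref\key Gre \by J. Greene \paper L-space surgeries, genus bounds, and
the cabling conjecture \jour J. Differential Geom. \vol 100 \yr 2015
\pages 491--506 \endref

\ref\key Gro \by C. Grove \paper Cabling conjecture for small bridge
number \paperinfo arXiv:1507.01317 \endref

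\ref\key HS \by C. Hayashi and K. Shimokawa \paper Symmetric knots
satisfy the cabling conjecture \jour Math. Proc. Cambridge Philos.
Soc. \vol 123 \yr 1998 \pages 501--529 \endref

\ref\key H \by J. Hoffman \paper There are no strict great $x$-cycles
after a reducing or $P^2$ surgery on a knot \jour J. Knot Theory
Ramifications \vol 7 \yr 1998 \pages 549--569 \endref

\ref\key IK \by T. Ito and K. Kawamuro \paper Essential open book
foliation and fractional Dehn twist coefficient \paperinfo
arXiv:1208.1559 \endref

\ref\key LOT \by S. Lee, S. Oh and M. Teragaito \paper Reducing Dehn
fillings and small surfaces \paperinfo arXiv:math/0303156 \endref

\ref\key Ma \by A. Malyutin \paper Twist number of (closed) braids
\jour St. Petersburg Math. J. \vol 16 \yr 2005 \pages 791--813 \endref

\ref\key MT \by W. Menasco and M. Thistlethwaite \paper Surfaces with
boundary in alternating knot exteriors \jour J. Reine Angew. Math.
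\vol 426 \yr 1992 \pages 47--65 \endref

\ref\key MZ \by W. Menasco and X. Zhang \paper Notes on tangles,
2-handle additions and exceptional Dehn fillings \jour Pacific J.
Math. \vol 198 \yr 2001 \pages 149--174 \endref

\ref\key Mo \by L. Moser \paper Elementary surgery along a torus knot
\jour Pacific J. Math. \vol 38 \yr 1971 \pages 737--745 \endref

\ref\key S \by M. Scharlemann \paper Producing reducible 3-manifolds
by surgery on a knot \jour Topology \vol 29 \yr 1990 \pages 481--500
\endref

\ref\key T \by W. Thurston \paper A norm for the homology of
3-manifolds \jour Mem. Amer. Math. Soc. \vol 59 \yr 1986 \pages
99--130 \endref

\ref\key Wu1 \by Y.-Q. Wu \paper Sutured manifold hierarchies,
essential laminations, and Dehn surgery \jour J. Differential Geom.
\vol 48 \yr 1998 \pages 407--437 \endref

\ref\key Wu2 \bysame \paper Completely tubing compressible tangles and
standard graphs in genus one 3-manifolds \paperinfo arXiv preprint,
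2000 \endref

\endRefs
\enddocument
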